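\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{defn}{Definition}[subsection]
\newtheorem{thm}[defn]{Theorem}
\newtheorem{prop}[defn]{Proposition}
\newtheorem{lem}[defn]{Lemma}
\newtheorem{notn}[defn]{Notation}
\newtheorem{MainThm}{Theorem}
\renewcommand{\theMainThm}{\Alph{MainThm}}
\newtheorem{MainCor}[MainThm]{Corollary}

\newcommand{\bP}{\mathbb{P}}\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bZ}{\mathbb{Z}}\newcommand{\bH}{\mathbb{H}}
\newcommand{\cO}{\mathcal{O}}\newcommand{\cS}{\mathcal{S}}
\newcommand{\cF}{\mathcal{F}}\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\sV}{\mathscr{V}}\newcommand{\sW}{\mathscr{W}}
\newcommand{\sE}{\mathscr{E}}\newcommand{\sH}{\mathscr{H}}
\newcommand{\sA}{\mathscr{A}}\newcommand{\sB}{\mathscr{B}}
\newcommand{\sQ}{\mathscr{Q}}\newcommand{\sL}{\mathscr{L}}
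\newcommand{\frg}{\mathfrak{g}}\newcommand{\frh}{\mathfrak{h}}
\newcommand{\frl}{\mathfrak{l}}
\DeclareMathOperator{\Sol}{Sol}\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Res}{Res}\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diag}{diag}\DeclareMathOperator{\dlog}{dlog}
\newcommand{\be}{\begin{enumerate}[(a)]}\newcommand{\ee}{\end{enumerate}}

\begin{document}
\title[Global sections of vector bundles with connection]{Global sections of
vector bundles with connection on the $p$-adic upper half plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\sV$ be a non-zero vector bundle with connection on Drinfeld's upper half
plane $\Omega$ over a $p$-adic field $F$. Without assuming any group action, we
classify the closed $\mathfrak{sl}_2$-submodules of $\sV(\Omega)$. When $\sV$ is
equivariant under a locally $F$-analytic subgroup $H$ of $GL_2(F)$, which may be
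compact, we prove that the strong dual of $\sV(\Omega)$ is an admissible
representation of $H$ if and only if the orbits of $H$ on $\bP^1(F)$ are open and
the de Rham cohomology of $\sV$ is Hausdorff. The last condition holds when $\sV$
has finite monodromy, and it can fail for a line bundle. We deduce a length
formula which applies to every finite \'etale covering of $\Omega$ that is
equivariant under an open subgroup of $SL_2(F)$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Main results}
Fix a finite extension $F$ of $\bQ_p$ and a complete discretely valued extension
$K$ of $F$. Write $\bP^1$ for the rigid $K$-analytic projective line,
$Z:=\bP^1(F)$ and $\Omega:=\bP^1\setminus Z$. By a \emph{connection} we mean a
vector bundle of finite rank with a connection. Let $G^0$ be the group of
$g\in GL_2(F)$ with $|\det g|=1$.

Ardakov and Wadsley \cite[Theorem A]{AW} proved that the sections $\sL(\Omega)$ of
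a torsion $G^0$-equivariant line bundle with connection form a coadmissible module
of length at most $2$ over the locally $F$-analytic distribution algebra
$D(G^0,K)$, and that the length is $1$ exactly when the connection is non-trivial.
We replace the hypotheses of both halves of this theorem by necessary and
sufficient conditions, in arbitrary rank.

The statement about length turns out to need no group at all. The Lie algebra
$\frg\cong\mathfrak{sl}_2(K)$ of global vector fields on $\bP^1$ acts on
$\sV(\Omega)$, for any connection $\sV$ on $\Omega$. Let $\Sol(\sV)$ be the sheaf
on the profinite set $Z$ of germs of horizontal maps $\sV\to\cO$ along the boundary:
\[\Sol(\sV)_x=\varinjlim_{D\ni x}\Hom_\nabla(\sV|_{D\cap\Omega},\cO_{D\cap\Omega}),\]
where $D$ runs over the closed discs around $x$. For a subsheaf of $K$-vector
spaces $\cS\subseteq\Sol(\sV)$, put
\[M(\sV,\cS):=\{f\in\sV(\Omega): s(f)\text{ extends holomorphically near }x
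\text{ for all }x\in Z,\ s\in\cS_x\}.\]

\begin{MainThm}\label{ThmA}
Let $\sV$ be any connection on $\Omega$. Then $(\sW,\cS)\mapsto M(\sW,\cS)$ is a
bijection from the set of pairs consisting of a subconnection $\sW\subseteq\sV$ and
a subsheaf $\cS\subseteq\Sol(\sW)$ onto the set of closed $\frg$-submodules of
$\sV(\Omega)$. In particular, $\sV(\Omega)$ is a topologically irreducible
$\frg$-module if and only if $\sV$ is irreducible and $\Sol(\sV)=0$.
\end{MainThm}

Now let $H$ be a closed locally $F$-analytic subgroup of $GL_2(F)$. Equivariant
connections are defined in \S\ref{Conv}. We give
$H^1_{\rm dR}(\Omega,\sV)=\operatorname{coker}\nabla$ the quotient topology.

\begin{MainThm}\label{ThmB}
Let $\sV$ be a non-zero $H$-equivariant connection on $\Omega$. Then $\sV(\Omega)$
is a coadmissible $D(H,K)$-module if and only if
\be
\item every orbit of $H$ on $\bP^1(F)$ is open, and
\item $H^1_{\rm dR}(\Omega,\sV)$ is Hausdorff.
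\ee
\end{MainThm}

Condition (a) holds for every compact open subgroup, and also for every open
subgroup of an elliptic torus. Condition (b) cannot be omitted: in
\S\ref{Examples} we construct a line bundle with connection, equivariant under a
compact open subgroup, whose sections are topologically irreducible but not
coadmissible. Condition (b) does hold if $\sV$ has \emph{finite monodromy}, that
is, if $\sV$ becomes a trivial connection on a finite \'etale covering of $\Omega$.

\begin{MainCor}\label{CorC}
Let $\sV$ be a non-zero $H$-equivariant connection with finite monodromy.
\be
\item $\sV(\Omega)$ is a coadmissible $D(H,K)$-module if and only if every orbit of
$H$ on $\bP^1(F)$ is open.
\item Suppose that $H$ contains an open subgroup of $SL_2(F)$, and let
$\ell_H(\sV)$ be the length of $\sV$ as an $H$-equivariant connection. Then
\[\ell_{D(H,K)}\bigl(\sV(\Omega)\bigr)=\ell_H(\sV)+
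\sum_{x\in H\backslash\bP^1(F)}\ell_{K[H_x]}\bigl(\Sol(\sV)_x\bigr).\]
\item If $\sV$ admits an $SL_2(F)$-equivariant structure, then
$\Sol(\sV)_x=\Hom_\nabla(\sV,\cO_\Omega)$ for all $x$.
\ee
\end{MainCor}

The case of rank one and $H=G^0$ gives back \cite[Theorem A]{AW}, which we do not
use. The corollary applies to $\sV=f_\ast\cO_X$ for every $H$-equivariant finite
\'etale covering $f\colon X\to\Omega$, whereas \cite[Corollary B]{AW} concerns
abelian $G^0$-equivariant coverings. For example, the functions on each level of
Drinfeld's tower are coadmissible already over an elliptic torus.

The earlier results known to us concern bundles that are equivariant under $G^0$,
or their restrictions to a disc. The trivial connection goes back to Morita
\cite{Morita} and to Schneider and Teitelbaum \cite{ST2}. Patel, Schmidt and
Strauch \cite{PSS} treated admissibility for the first Drinfeld covering. For the
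whole tower, admissibility and irreducibility for $F=\bQ_p$ are due to Dospinescu
and Le Bras \cite{DLB} and Colmez \cite{Colmez}, and Qiu and Su \cite{QS} proved
admissibility for all $F$ by global methods. Ding \cite{Ding} uses finiteness over
an elliptic torus to prove finite length results for locally analytic vectors in
admissible Banach representations. The fact that $p$-adic Liouville exponents can
obstruct coadmissibility was discovered by Bitoun and Bode \cite{BitounBode}, for
direct images along Zariski open embeddings; see also \cite{BodeWiersig}. We do not
decide here whether condition (b) of Theorem \ref{ThmB} is automatic when $H=G^0$.

\subsection{Summary of this paper}
\subsubsection{Chapter 2} We prove two elementary estimates for functions on
$\Omega$, and we extend the bundle underlying $\sV$ to $\bP^1$ in a way that is
adapted to $\Sol(\sV)$.

\subsubsection{Chapter 3} To prove Theorem \ref{ThmA} we represent a functional
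that kills a submodule $W$ by its Cauchy transform, as in Morita's duality. A
Pad\'e approximation argument shows that these transforms generate a connection of
finite rank. Modulo $\sV^\vee$ this connection extends to $\bP^1$, and that forces
it to vanish. The passage from $\frg$-modules to modules over functions is made by
Euler's identity, an explicit form of the splitting argument of Beilinson and
Bernstein \cite{BB}.

\subsubsection{Chapter 4} The main result is Theorem \ref{Finite}: the functionals
on $\sV(\Omega)$ that are invariant under an elliptic one-parameter subgroup form a
finite-dimensional space. Its proof combines the $p$-adic Fourier transform of
\cite{ST1} with a comparison of volumes, and it needs no condition on exponents.

\subsubsection{Chapter 5} A compactness argument of Cartan--Serre type reduces
coadmissibility to the statement that functionals with a given radius of
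analyticity are all continuous on one affinoid. Near the boundary we expand such a
functional as a power series with invariant coefficients, much as analytic vectors
are expanded in \cite{BergerColmez}. This gives Theorem \ref{ThmB} and
Corollary \ref{CorC}.

\subsection{Conventions and Notation}\label{Conv}
We write $\pi$ for a uniformiser of $\cO_F$, $q:=|\cO_F/\pi|$, $z$ for the
coordinate on $\bP^1$, and $\omega$ for the sheaf of differentials. The symbol
$\partial$ denotes both $d/dz$ and its action on a connection, so $\frg$ has basis
$\partial,z\partial,z^2\partial$. A \emph{standard coordinate} is a transform of
$z$ under $GL_2(\cO_F)$, and $\dist$ is the chordal distance. Put
\[\Omega_m:=\{y\in\bP^1:\dist(y,Z)\geq|\pi|^m\}\qquad(m\geq0).\]
This affinoid is the complement of $(q+1)q^m$ open discs, its \emph{holes}. Its
supremum norm is $\|\cdot\|_m$; the norm $\|\cdot\|_0$ is multiplicative. A
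\emph{disc of level $m\geq1$} is a closed disc $D$ of radius $|\pi|^m$ with centre
in $Z$, and $D\cap\Omega_m$ is a \emph{cell of level $m$}. Such a cell equals
$g\Omega_0$ for some $g\in GL_2(\cO_F)\diag(\pi^m,1)$, and then
$g\Omega_1\subseteq\Omega_{m+1}$. By the maximum principle, $\|\cdot\|_m$ is the
maximum of the supremum norms on the cells of level $m$. We refer to \cite{FvdP}
for function theory on $\bP^1$.

We use the following standard facts. A coherent sheaf with connection is locally
free, and it is a trivial connection on a small disc around any $K$-point. On a
geometrically connected curve such as $D\cap\Omega$, horizontal sections that are
linearly independent over $K$ are independent in every fibre, and subquotients of
trivial connections are trivial.

Throughout, $H$ is a closed locally $F$-analytic subgroup of $GL_2(F)$ with Lie
algebra $\frh$. It acts on functions by $(hf)(y)=f(h^{-1}y)$, and we write $Y$ also
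for the vector field induced by $Y\in\frh$. An \emph{$H$-equivariant connection} is
a connection $\sV$ with a horizontal $H$-equivariant structure such that, for every
affinoid $U\subset\Omega$, the stabiliser of $U$ acts on $\sV(U)$ continuously for
the operator norm, with derivative $Y\mapsto\nabla_Y$. If $H$ acts continuously on
an equivariant finite \'etale covering $f\colon X\to\Omega$, then $f_\ast\cO_X$ is
such a connection, because derivations lift uniquely along $f$. So is a torsion
equivariant line bundle with connection in the sense of \cite{AW}: the difference
between the derivative and $\nabla_Y$ is a function which is additive in tensor
products, so it vanishes.

\section{Functions and bundles on the upper half plane}

\subsection{Two estimates}
Let $L$ be a complete extension of $K$. In this section we work over $L$.

\begin{lem}\label{Trunc}
Let $m,n\geq0$. There is a continuous linear map
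$R_n\colon\cO(\Omega_{m+1})\to\cO(\Omega_m)$ of rank at most $1+n(q+1)q^{m+1}$,
whose values are rational functions of degree at most $n(q+1)q^{m+1}$, such that
\[\|f-R_nf\|_m\leq|\pi|^{n+1}\|f\|_{m+1}.\]
\end{lem}
\begin{proof}
In each hole of $\Omega_{m+1}$ choose a point $x\in Z$ and a standard coordinate
$z_x$ vanishing at $x$. The Mittag-Leffler decomposition reads
$f=a_0+\sum_x\sum_{j\geq1}a_{x,j}(\pi^{m+1}/z_x)^j$, with all coefficients bounded
by $\|f\|_{m+1}$. Let $R_n$ discard the terms with $j>n$, and note that
$\|\pi^{m+1}/z_x\|_m=|\pi|$.
\end{proof}

\begin{lem}\label{Holder}
Let $\Delta$ be the closed disc of radius $|\pi|^c$ around a point
$t\in\Omega_0(L)$, where $c\geq1$, and let $\kappa:=1+cq(q+1)$. Then
\[\|f\|_0\leq\|f\|_\Delta^{1/\kappa}\,\|f\|_1^{1-1/\kappa}
\quad\text{for all }f\in\cO(\Omega_1).\]
\end{lem}
\begin{proof}
Let $f\neq0$, put $\theta:=\|f\|_0/\|f\|_1$, and choose $n\geq0$ with
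$|\pi|^{n+1}<\theta\leq|\pi|^n$. Then $\|f-R_nf\|_0<\|f\|_0$. The function $R_nf$
has at most $nq(q+1)$ zeros, so its Taylor series at $t$ has a coefficient of index
at most $nq(q+1)$ and of absolute value $\|f\|_0$. The same is then true of $f$.
Hence $\|f\|_\Delta\geq|\pi|^{cnq(q+1)}\|f\|_0\geq\theta^{\kappa-1}\|f\|_0$.
\end{proof}

\subsection{Vector bundles}
The next fact is well known.

\begin{lem}\label{Trivial}
Let $D$ be either $\bP^1$ or a disc of some level, and let $Z'$ be a non-empty
compact subset of $D\cap Z$. Then every vector bundle on $D\setminus Z'$ is
trivial, and every surjection of vector bundles on it splits.
\end{lem}
\begin{proof}
The space is connected and quasi-Stein. So surjections split, and a non-zero bundle
has a non-zero section $e$. Write the divisor of zeros of $e$ as a sum of closed
points $\sum[y_i]$, and choose $x_i\in Z'$ nearest to $y_i$. If the sum is infinite
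then $\dist(x_i,y_i)\to0$. Let $h_i$ be a rational function with divisor
$[y_i]-\deg(y_i)[x_i]$. For large $i$ we take $h_i=P_i(z_i)/z_i^{\deg P_i}$, where
$z_i$ is a standard coordinate vanishing at $x_i$ and $P_i$ is the minimal
polynomial of $z_i(y_i)$. Then $h_i\to1$ on affinoids, and $e/\prod h_i$ is a
nowhere vanishing section. Now use induction on the rank.
\end{proof}

\begin{notn}\label{NotnM}
From now on $\sV$ is a connection of rank $r\geq1$ on $\Omega$. We fix an
isomorphism of bundles $\sV\cong\cO^r$, and use it to define norms of sections. Put
$M:=\sV(\Omega)$ and $M_m:=\sV(\Omega_m)$, and let $\Pi$ and $\Pi_m$ be their
strong duals. The image of $M$ is dense in $M_m$, and $\Pi=\bigcup_m\Pi_m$ is a
space of compact type with strong dual $M$.
\end{notn}

\begin{prop}\label{Extend}
The bundle $\sV$ extends to a vector bundle $\sE$ on $\bP^1$ such that, for each
$x\in Z$, a basis $s_1,\dots,s_j$ of $\Sol(\sV)_x$ extends to a surjection
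$\sE_x\to\cO_x^j$.
\end{prop}
\begin{proof}
Independent horizontal maps on $D\cap\Omega$ have independent germs at every point
of $D\cap Z$. Therefore $Z_j:=\{x:\dim\Sol(\sV)_x<j\}$ is compact. We have
$Z_{r+1}=Z$ and $Z_0=\emptyset$. Suppose that $\sE$ has been constructed on
$\bP^1\setminus Z_{j+1}$, with the required property there.

Consider the discs $D$, of any level, which meet $Z_{j+1}$ and satisfy
$\dim\Hom_\nabla(\sV|_{D\cap\Omega},\cO)=j$. The maximal ones are pairwise
disjoint, miss $Z_j$, and cover $Z_{j+1}\setminus Z_j$. For such a $D$, a basis of
these horizontal maps gives a map $\sE\to\cO^j$ on $D\setminus Z_{j+1}$. It is
surjective on $D\cap\Omega$ by horizontality, and at the remaining points by the
inductive hypothesis. By Lemma \ref{Trivial} it consists of the first $j$
coordinates of a trivialisation of $\sE$ on $D\setminus Z_{j+1}$. Use this
trivialisation to extend $\sE$ across $D$. By compactness, these discs and
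$\bP^1\setminus Z_{j+1}$ form an admissible covering of $\bP^1\setminus Z_j$, so
the extensions glue.
\end{proof}

\section{Closed $\frg$-submodules}

\subsection{The submodules $M(\sV,\cS)$}
The space $M(\sV,\cS)$ is $\frg$-stable because the sections of $\cS$ are
horizontal. It is closed because $\cO(D)$ is closed in $\cO(D\cap\Omega)$.
Conversely, for a subspace $W\subseteq M$, let $\cS_W\subseteq\Sol(\sV)$ be the
largest subsheaf with $W\subseteq M(\sV,\cS_W)$. Its sections over an open set
$O\subseteq Z$ are those $s$ for which all the $s(f)$, $f\in W$, are holomorphic at
every point of $O$.

We will use \emph{Euler's identity} twice. It says that for $g\in M$,
\begin{equation}\label{Euler}
k\,g=z\cdot\partial g+(k-z\partial)g.
\end{equation}

\begin{prop}\label{Recover}
Let $W=M(\sV,\cS)$. Then $W$ generates $\sV$ as an $\cO$-module, and $\cS_W=\cS$.
\end{prop}
\begin{proof}
Define $W_k$ in the same way as $W$, but allow $s(f)$ to have a pole of order at
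most $k$ when $x=\infty$. For $k\geq1$, both $\partial$ and $k-z\partial$ map $W_k$
into $W_{k-1}$. So \eqref{Euler} gives $W_k\subseteq\sum_{j=0}^kz^jW$ by induction.
Take $\sE$ from Proposition \ref{Extend}. For large $k$ the bundle $\sE(k\infty)$
is generated by its global sections, and these lie in $W_k$. Hence $W$ generates
$\sV$.

Clearly $\cS\subseteq\cS_W$. Let $s\in\Sol(\sV)_x\setminus\cS_x$. There is
$e\in\sE_x$ which is killed by $\cS_x$ and has $s(e)=1$. Enlarge $\sE$ at $x$ to a
bundle $\sE'$ by adjoining $e/z_x$, where $z_x$ is a local parameter. For large
$k$, the global sections of $\sE'(k\infty)$ generate it and lie in
$W_k\subseteq\sum_{j=0}^kz^jW$. So $e/z_x$ is an $\cO_x$-linear combination of
elements of $W$. Thus $s(f)$ fails to be holomorphic at $x$ for some $f\in W$, and
$s\notin\cS_{W,x}$.
\end{proof}

\subsection{A bound on ranks}
\textbf{Until the proof of Theorem \ref{ThmA}, $W$ is a $\frg$-submodule of $M$
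that generates $\sV$ as an $\cO$-module.} We write $w$ for the coordinate on a
second copy of $\bP^1$.

\begin{defn}
Let $\sH$ be the sheaf of $\cO$-modules on $\bP^1$ whose sections over $U$ are the
$K$-linear maps $\lambda\colon W\to\cO(U)$ that satisfy, away from $\infty$,
\begin{equation}\label{Linear}
\lambda(z^i\partial f)=w^i\lambda(\partial f)\quad\text{for }f\in W,\ i=1,2.
\end{equation}
An element $\lambda\in\sH(\Omega)$ is \emph{$m$-bounded} if
$\|\lambda(f)\|_m\leq C\|f\|_m$ for some $C$ and all $f\in W$.
\end{defn}

By \eqref{Linear} the form $\lambda(\partial f)dw$ has no pole at $\infty$, and
\[(\nabla\lambda)(f):=d(\lambda(f))-\lambda(\partial f)\,dw\]
defines a map $\sH\to\sH\otimes\omega$ satisfying the Leibniz rule. It does not
depend on the coordinate, since $(\nabla_X\lambda)(f)=X(\lambda(f))-\lambda(Xf)$
for $X\in\frg$. Because $W$ generates $\sV$, we have a horizontal embedding
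$\sV^\vee\subseteq\sH|_\Omega$.

\begin{prop}\label{Rank}
The $m$-bounded elements of $\sH(\Omega)$ span an $\cO(\Omega)$-module of finite
rank.
\end{prop}
\begin{proof}
We first find a constant $A$, depending only on $\sV$ and $m$, such that
\begin{equation}\label{Growth}
\Bigl\|\sum_{j=0}^kw^j\lambda(f_j)\Bigr\|_m\leq
CA^k\Bigl\|\sum_{j=0}^kz^jf_j\Bigr\|_m\quad\text{for all }f_0,\dots,f_k\in W,
\end{equation}
whenever $\lambda$ is $m$-bounded with constant $C$. Let $k\geq1$,
$g:=\sum z^jf_j$ and $\xi:=\sum w^j\lambda(f_j)$. The two expressions
\begin{align*}
\partial g&=\partial f_0+\sum_{j\geq1}z^{j-1}(jf_j+z\partial f_j),\\
(k-z\partial)g&=\sum_{j<k}(k-j)z^jf_j-z\partial f_0-\sum_{j\geq1}z^{j-1}(z^2\partial f_j)
\end{align*}
are polynomials in $z$ of degree less than $k$ with coefficients in $W$. Replace
$z$ by $w$ and apply $\lambda$ to the coefficients, obtaining functions $\xi_1$ and
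$\xi_2$. Then \eqref{Linear} gives $k\xi=w\xi_1+\xi_2$. The operators $\partial$
and $k-z\partial$ on $M_m$ are bounded independently of $k$, and
$|k!|^{-1}\leq p^k$. So \eqref{Growth} follows by induction.

Fix an integer $e\geq1$ with $|\pi|^{e-m-1}A<1$. Let $\lambda_1,\dots,\lambda_n$ be
$m$-bounded and independent over $\cO(\Omega)$, and choose $f_1,\dots,f_n\in W$
with $\det(\lambda_i(f_j))\neq0$. For $P_1,\dots,P_n\in K[z]$ of degree at most
$k$, put $g:=\sum P_jf_j$ and $|P|:=\max\|P_j\|_0$. By \eqref{Growth}, Cramer's
rule and the multiplicativity of $\|\cdot\|_0$, we have $|P|\leq C'A^k\|g\|_m$.
Also $\|g\|_{m+1}\leq C'|\pi|^{-(m+1)k}|P|$. Here $C'$ is independent of $k$ and
$P$.

Suppose that $n>re(q+1)q^{m+1}$. For large $k$ there is then a non-zero $P$ with
$R_{ek}g=0$, by counting dimensions. Lemma \ref{Trunc} now gives
$|P|\leq C'^2(|\pi|^{e-m-1}A)^k|P|$, which is false for large $k$.
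\end{proof}

\subsection{Cauchy transforms}
Fix $m$, let $\Phi\subseteq\Pi_m$ be the space of functionals that kill $W$, and
let $N:=\bP^1\setminus\Omega_m$. The space $\Phi$ is stable under $\frg$, which
acts by $X\phi=-\phi\circ X$. For $\phi\in\Phi$ and $f\in W$ put
\[\alpha_\phi(f)(w):=\phi\Bigl(\frac{f(z)}{z-w}\Bigr)\quad(w\in N),\qquad
\beta_\phi(f)(w):=\phi\Bigl(\frac{f(z)-f(w)}{z-w}\Bigr)\quad(w\in\Omega).\]
Here $\phi$ is applied in the variable $z$, and the second formula uses the
trivialisation $\sV\cong\cO^r$. Both functions are analytic in $w$.

For either map, the two sides of \eqref{Linear} differ by
$\phi\bigl(\frac{z^i-w^i}{z-w}\,\partial f\bigr)$, which is zero. Since
$\phi(f)=0$, the form $\alpha_\phi(f)dw$ has no pole at $\infty$. So
$\alpha_\phi dw\in(\sH\otimes\omega)(N)$, and $\beta_\phi\in\sH(\Omega)$. The
latter is $m$-bounded, because taking difference quotients is a continuous map
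$\cO(\Omega_m)\to\cO(\Omega_m\times\Omega_m)$. On $N\cap\Omega$, the difference
\begin{equation}\label{Difference}
\alpha_\phi-\beta_\phi\colon f\mapsto\phi\Bigl(\frac{f(w)}{z-w}\Bigr)
\end{equation}
is a section of $\sV^\vee$.

Let $\sA\subseteq\sH|_N$ be the $\cO$-submodule generated by the $w^i\alpha_\phi$
with $0\leq i\leq2$ and $\phi\in\Phi$. Let $\sB\subseteq\sH|_\Omega$ be generated
by $\sV^\vee$ and the $\beta_\phi$. Then $\sB=\sA+\sV^\vee$ on $N\cap\Omega$.

\begin{lem}\label{Coherent}
The sheaves $\sA$ and $\sB$ are coherent and stable under $\nabla$.
\end{lem}
\begin{proof}
By Proposition \ref{Rank} there is a non-zero minor
$\det(\lambda_i(f_j))_{i,j\leq n}$ of maximal size, where the $\lambda_i$ are among
the generators of $\sB$ and $f_j\in W$. For each $f\in W$, the vanishing of the
larger minors gives a relation $a\lambda(f)=\sum a_j\lambda(f_j)$ with
$a,a_j\in\cO(\Omega)$ and $a\neq0$, valid for all local sections $\lambda$ of
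$\sB$. Hence evaluation at $f_1,\dots,f_n$ embeds $\sB$ in $\cO^n$. It also embeds
$\sA$ in $\cO^n$, since a function on $U\subseteq N$ that vanishes on
$U\cap\Omega$ is zero. A subsheaf of $\cO^n$ generated by global sections is
coherent, because affinoid algebras are Noetherian.

A direct calculation gives $\partial\alpha_\phi=\alpha_{\partial\phi}$, so $\sA$ is
stable under $\nabla$ away from $\infty$. Inverting the coordinate changes
$dw/(z-w)$ by $dw/w$, and therefore does not change $\alpha_\phi dw$. So $\sA$ is
stable at $\infty$ too. Finally, write $\partial=d/dz+G(z)$ on $\cO^r$. Then
\[(\partial\beta_\phi)(f)=\beta_{\partial\phi}(f)-
\phi\Bigl(\frac{G(z)-G(w)}{z-w}\,f(w)\Bigr),\]
and the last term defines a section of $\sV^\vee$.
\end{proof}

\begin{prop}\label{BisV}
We have $\sB=\sV^\vee$.
\end{prop}
\begin{proof}
By Lemma \ref{Coherent}, $\sA$ and $\sQ:=\sB/\sV^\vee$ are connections. Cover $Z$
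by finitely many disjoint discs $D\subset N$ on which $\sA$ is a trivial
connection. The quotient map $\sA\to\sQ$ on $D\cap\Omega$ is then a map of trivial
connections, so it extends to $D$. In this way $\sQ$ extends to a connection on
$\bP^1$. Its underlying bundle is a sum of line bundles. Each of these inherits a
connection, and so has degree zero. Therefore $H^0(\bP^1,\sQ\otimes\omega)=0$.

By \eqref{Difference}, the images of $\alpha_\phi dw$ and $\beta_\phi dw$ glue to a
global section of $\sQ\otimes\omega$. Hence every $\beta_\phi$ lies in $\sV^\vee$.
\end{proof}

\begin{thm}\label{Closure}
The closure of $W$ in $M$ is $M(\sV,\cS_W)$.
\end{thm}
\begin{proof}
Since $m$ is arbitrary, the Hahn--Banach theorem reduces us to showing that each
$\phi\in\Phi$ kills $M(\sV,\cS_W)$. Keep the discs $D$ of the previous proof. By
Proposition \ref{BisV}, $\sA\subseteq\sV^\vee$ on $D\cap\Omega$. A horizontal basis
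of $\sA|_D$ thus consists of horizontal maps $s_i\colon\sV|_{D\cap\Omega}\to\cO$
with $s_i(W)\subseteq\cO(D)$. These are sections of $\cS_W$, and
\begin{equation}\label{AlphaLocal}
\alpha_\phi dw=\sum_is_i\otimes\eta_i\quad\text{with }\eta_i\in\omega(D).
\end{equation}

For $\eta\in\omega(D\cap\Omega)$, let $\Res_D\eta$ be the sum of the residues of
$\eta$ at the $q$ holes in $D$ of the cell belonging to $D$. This functional is
continuous and kills $\omega(D)$. For every $f\in M$ we have
\[\sum_D\Res_D\bigl((\alpha_\phi-\beta_\phi)(f)\,dw\bigr)=\phi(f),\qquad
\sum_D\Res_D\bigl(\beta_\phi(f)\,dw\bigr)=0.\]
The first equality is Cauchy's formula $f(z)=\sum_D\Res_D\frac{f(w)dw}{z-w}$ on
$\Omega_m$, combined with \eqref{Difference}. The second is the residue theorem,
which applies because $\beta_\phi\in\sV^\vee(\Omega)$. Thus
$\phi(f)=\sum_D\Res_D(\alpha_\phi(f)dw)$. If $f\in M(\sV,\cS_W)$ then every term of
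this sum vanishes by \eqref{AlphaLocal}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmA}]
A closed $\frg$-submodule $W$ generates a coherent $\nabla$-stable subsheaf
$\sW\subseteq\sV$, and $\sW(\Omega)$ is closed in $M$. Theorem \ref{Closure},
applied to $\sW$, shows that $W=M(\sW,\cS_W)$. Proposition \ref{Recover} shows that
$M(\sW,\cS)$ determines both $\sW$ and $\cS$.
\end{proof}

\section{Group actions and invariant functionals}

\textbf{From now on $\sV$ is $H$-equivariant.} The group $H\cap GL_2(\cO_F)$ acts
on each $M_m$, and $\exp Y$ acts by $\exp(\nabla_Y)$ for small $Y$. So $\Pi$ is a
locally $F$-analytic representation of $H$, and $M$ is a $D(H,K)$-module
\cite[\S3]{ST2}.

\subsection{Uniform analyticity}
The next lemma relies on the valuation of $K$ being discrete.

\begin{lem}\label{Uniform}
There is an integer $c\geq0$, depending only on $K$ and $r$, with the following
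property. Let $\frl\subset\frh$ be an $\cO_F$-submodule and let $g\in GL_2(F)$.
Suppose that $g^{-1}\frl g\subseteq p^2M_2(\cO_F)$ and that $\exp\frl$ is a
subgroup of $H$. Then $\sV(g\Omega_0)$ has a defining norm such that, for all
$X\in p^c\frl$, we have $\|\nabla_X\|\leq|p|^2$ and $\exp X$ acts by
$\exp(\nabla_X)$.
\end{lem}
\begin{proof}
Let $\cE$ be the completion of the fraction field of $\cO(g\Omega_0)$ for the
supremum norm. A uniformiser $\pi_K$ of $K$ is also one of $\cE$, and $\exp\frl$
acts trivially on $\cE^\circ/p^2$. Being compact, this group stabilises an
$\cE^\circ$-lattice $\cL$ in $\cE\otimes\sV(g\Omega_0)$. The lattice induces a
defining norm on $\sV(g\Omega_0)$.

Each $h\in\exp\frl$ acts on $\cL/p^2\cL$ linearly and with $p$-power order. So it
is unipotent on the $r$-dimensional vector space $\cL/\pi_K\cL$. Hence
$(h-1)^n\cL\subseteq p^2\cL$ for $n:=2r\,v_{\pi_K}(p)$. Choose $c$ with
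$p^c\geq p^2n$. The binomial theorem gives $(h^{p^c}-1)\cL\subseteq p^2\cL$. Thus
$\|\exp X-1\|\leq|p|^2$ for $X\in p^c\frl$. The logarithm of this operator is
$\lim_jp^{-j}(\exp(p^jX)-1)=\nabla_X$, and both assertions follow.
\end{proof}

\subsection{Elliptic one-parameter subgroups}\label{Elliptic}
Call $Y\in\frh$ \emph{elliptic} if it has no eigenvector in $F^2$. Suppose that $Y$
is elliptic and small enough that $Y\in p^2M_2(\cO_F)$ and
$\gamma(a):=\exp(aY)\in H$ for all $a\in\cO_F$. Put $T:=\gamma(\cO_F)$.

\begin{lem}\label{Flow}
There are disjoint discs $B_1,\dots,B_\sigma$, of levels $n_1,\dots,n_\sigma$,
which cover $Z$, and a function $\tau$ on $B:=\bigsqcup B_i$, such that
\be
\item $\tau$ identifies $B_i$ with the closed unit disc and $B_i\cap Z$ with
$\cO_F$, multiplying distances by $|\pi|^{-n_i}$;
\item $\tau(\exp(-bY)y)=\tau(y)+b$ for $y\in B$ and $|b|\leq1$.
\ee
In particular $\gamma(a)\tau=\tau+a$ and $Y\tau=1$.
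\end{lem}
\begin{proof}
Let $x\in Z$. After conjugating by $GL_2(\cO_F)$ we may assume that $x=0$. The
upper right entry $y_{12}$ of $Y$ is non-zero, and that of $Y^j$ lies in
$p^{2j-2}y_{12}\cO_F$. Therefore
\[\exp(-bY)\cdot0\in-y_{12}\bigl(b+pb^2\cO_F\langle b\rangle\bigr).\]
So $b\mapsto\exp(-bY)x$ is an isomorphism, defined over $F$, from the closed unit
disc onto a disc around $x$. These discs are orbits of a group, so any two are
equal or disjoint. Finitely many cover $Z$, and we let $\tau$ be the inverse of the
orbit map on each.
\end{proof}

\begin{lem}\label{Dichotomy}
If $\frh$ contains an elliptic element, then all orbits of $H$ on $Z$ are open.
Otherwise $\frh$ has a common eigenvector in $F^2$, and some orbit is not open.
\end{lem}
\begin{proof}
The first statement follows from Lemma \ref{Flow}. In the second case the image of
$\frh$ in $\mathfrak{pgl}_2(F)$ is zero, a non-elliptic line, or a Borel
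subalgebra. So there is a common eigenvector. The corresponding point of $Z$ has an
open stabiliser, and hence a countable orbit.
\end{proof}

\subsection{Fourier coefficients}
Let $L$ be an algebraically closed and spherically complete extension of $K$. By
\cite[Theorems 2.3 and 3.6]{ST1}, the Fr\'echet algebra $D(\cO_F,L)$ is isomorphic
to the algebra of analytic functions on the open disc $\{|u|<1\}$. Under this
isomorphism the augmentation is evaluation at $0$, the Dirac distributions
$\delta_a$ are bounded by $1$, and push-forward along $a\mapsto\pi a$ is the
substitution $u\mapsto[\pi](u):=u^q+\pi u$.

Write $|\cdot|_\rho$ for the Gauss norm of radius $\rho$, and put
$\rho_n:=|\pi|^{1/q^n}$. Let $\cF_n$ be the space of analytic functions on the
union of closed discs $\cO_F+\pi^n\cO_L$, with its supremum norm $|\cdot|_{\cF_n}$.

\begin{lem}\label{Fourier}
There is an integer $c_0\geq0$ such that for every $n\geq0$ there is $C>0$ with
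\[C^{-1}|h|_{\cF_{n+2c_0}}\leq\sup_{j\geq0}|u^j(h)|\,\rho_{n+c_0}^{-j}\leq
C|h|_{\cF_n}\quad\text{for all }h\in\cF_n.\]
\end{lem}
\begin{proof}
The norms $\|\cdot\|_{(n)}$ dual to the $\cF_n$ define the topology of
$D(\cO_F,L)$, and so do the norms $|\cdot|_{\rho_n}$. Choose $c_0$ and $C$ with
$\|\mu\|_{(0)}\leq C|\mu|_{\rho_{c_0}}$ and $|\mu|_{\rho_0}\leq C\|\mu\|_{(c_0)}$
for all $\mu$. Let $\rho:=\rho_{n+c_0}$. The polynomial $u_i:=[\pi^i](u)$ is monic
of degree $q^i$, and $|u_i|_\rho=\rho^{q^i}$ for $i\leq n+c_0$.

Convolution with $u_n^l$ sends $h\in\cF_n$ to the function
$y\mapsto u^l\bigl(a\mapsto h(y+\pi^na)\bigr)$. So it has norm at most
$\|u^l\|_{(0)}\leq C\rho^{q^nl}$ on $\cF_n$. Repeated Weierstrass division gives
$u^j=\sum_{i<q^n}\sum_lb_{il}u^iu_n^l$ with $|b_{il}|\rho^{i+q^nl}\leq\rho^j$. This
proves the second inequality.

For the first, let $S$ be the supremum, so that $|\mu(h)|\leq S|\mu|_\rho$ for all
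$\mu$. For $a\in\cO_F$ we get
\[\bigl|\mu\bigl(y\mapsto h(a+\pi^{n+c_0}y)\bigr)\bigr|
=\bigl|\bigl(\delta_a\cdot(\mu\circ u_{n+c_0})\bigr)(h)\bigr|
\leq S|\mu|_{\rho_0}\leq CS\|\mu\|_{(c_0)}.\]
Let $\mu$ extract the $i$th Taylor coefficient at $0$. We find that
$|h^{(i)}(a)/i!|\leq CS|\pi|^{-(n+2c_0)i}$ for all $i$ and $a$, as required.
\end{proof}

\subsection{A comparison of volumes}

\begin{prop}\label{Volume}
Give $E:=L[u]^d$ the Gauss norm $|\cdot|$ of radius $1$, and let
$\|\cdot\|_\ast\leq|\cdot|$ be a seminorm on $E$. Suppose that there are
$\rho\in(0,1)$, $C>0$ and positive integers $\kappa,\nu,\mu$ such that
\be
\item $|P(0)|\leq C\|P\|_\ast^{1/\kappa}|P|^{1-1/\kappa}$ for all $P\in E$;
\item $\|uP\|_\ast\geq\rho\|P\|_\ast$ on a subspace $E'$ of codimension at most $\nu$;
\item for each $k\geq1$, $\|P\|_\ast\leq\rho^k|P|$ on a subspace $E_k$ of
codimension at most $\mu k$.
\ee
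Then $d\leq2\kappa(\nu+2\kappa\mu)$.
\end{prop}
\begin{proof}
Fix $k\geq1$ and define a norm on $E$ by
$\|P\|:=\max(\|P\|_\ast,\rho^{2\kappa k}|P|)$. It satisfies $\|\cdot\|\leq|\cdot|$
and (b). By (a),
\begin{equation}\label{ValueAtZero}
\|P\|\geq C^{-1}\rho^{(2\kappa-2)k}|P(0)|.
\end{equation}
Finite-dimensional normed spaces over $L$ have orthogonal bases, and a norm induces
a norm on the top exterior power. For a finite-dimensional subquotient $N$ of $E$,
put $v(N):=\log_\rho(\|\eta\|/|\eta|)$, where $\eta$ spans the top exterior power
of $N$. Then $v$ is additive in short exact sequences and non-negative. In
particular it increases with the subspace $N$.

Define $N_0:=0$ and $N_{j+1}:=u(N_j\cap E')\oplus L^d$. Then
$(d-\nu)j\leq\dim N_j\leq dj$. Multiplication by $u$ preserves $|\cdot|$, so (b)
gives
\[v(u(N_j\cap E'))\leq v(N_j)+dk\quad\text{for }j<k.\]
The map $P\mapsto P(0)$ identifies $N_{j+1}/u(N_j\cap E')$ with $L^d$. By
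\eqref{ValueAtZero}, the value of $v$ on this quotient is at most
$(2\kappa-2)dk+C'$, where $C'$ does not depend on $j$ or $k$. Summing over $j$, we
obtain
\[v(N_k)\leq(2\kappa-1)dk^2+C'k.\]
On the other hand $\|\cdot\|=\rho^{2\kappa k}|\cdot|$ on $E_{2\kappa k}$, so
\[v(N_k)\geq v(N_k\cap E_{2\kappa k})\geq2\kappa k\cdot(d-\nu-2\kappa\mu)k.\]
Divide by $k^2$ and let $k\to\infty$.
\end{proof}

\subsection{Invariant functionals}

\begin{thm}\label{Finite}
Let $T$ be as in \S\ref{Elliptic}. Then $\Pi^T$ is finite-dimensional.
\end{thm}
\begin{proof}
Take $c$ from Lemma \ref{Uniform} and $c_0$ from Lemma \ref{Fourier}. Choose $c_1$
with $\pi^{c_1}\in p^c\cO_F$, and put
\[c_2:=c_1+2c_0+\max_in_i,\qquad\kappa:=1+c_2q(q+1).\]
Let $\phi_1,\dots,\phi_d\in\Pi^T$ be linearly independent, and choose
$f_1,\dots,f_d\in M$ with $\phi_i(f_j)=\delta_{ij}$. Choose $m\geq\max n_i$ such
that all the $\phi_i$ lie in $\Pi_m$, and put $n:=m+c_1$ and
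$\rho:=\rho_{n+c_0}$. We extend scalars to $L$. The constants denoted by $C$ below
may depend on all of these choices, but $\kappa$ does not.

For each $i$ choose an $L$-point $t_i$ of a cell $U_i\subset B_i$ of level $m$.
Since $T$ is transitive on $B_i\cap Z$, every cell of level $m$ contains a point
$\gamma(-a)t_i$. For $f\in M_{m+1}$ put
\[h_f(a):=\bigl((\gamma(a)f)(t_i)\bigr)_i\in L^{r\sigma}.\]
Lemma \ref{Uniform} applies to $U_i$ and $\frl=\pi^m\cO_FY$. It shows that the
components of $h_f$ lie in $\cF_n$, with
\[h_f(a+\pi^ny)=\bigl((\exp(y\pi^n\nabla_Y)\gamma(a)f)(t_i)\bigr)_i
\quad\text{for }a\in\cO_F,\ y\in\cO_L.\]
The operators $\exp(y\pi^n\nabla_Y)$ on $\sV(U_i)$ and $\gamma(a)$ on $M_m$ form
bounded groups of semilinear automorphisms. Hence $|h_f|_{\cF_n}\leq C\|f\|_m$, and
\[|f(\exp(-bY)t_i)|\leq C|h_f(b)|\quad\text{for }b\in\cO_F+\pi^n\cO_L.\]
As $b$ runs over $a+\pi^{n+2c_0}\cO_L$, the points $\exp(-bY)t_i$ fill a disc of
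radius at least $|\pi|^{m+c_2}$ around $\gamma(-a)t_i$. Applying
Lemma \ref{Holder} to each cell of level $m$ therefore gives
\[\|f\|_m\leq C\,|h_f|_{\cF_{n+2c_0}}^{1/\kappa}\,\|f\|_{m+1}^{1-1/\kappa}.\]

Through $\gamma$, the algebra $D(\cO_F,L)$ acts continuously on $M_{m+1}$, and the
powers of $u$ are uniformly bounded because $u^j\to0$. Define
\[\|f\|_\ast:=\sup_j|u^j(h_f)|\rho^{-j}=\sup_{i,j}|(u^jf)(t_i)|\rho^{-j}.\]
By Lemma \ref{Fourier} and the estimates above,
\begin{equation}\label{StarNorm}
\|f\|_\ast\leq C\|f\|_m,\qquad
\|f\|_m\leq C\|f\|_\ast^{1/\kappa}\|f\|_{m+1}^{1-1/\kappa}.
\end{equation}

For $P\in E=L[u]^d$ put $f_P:=\sum_jP_j(u)f_j$. Then $\|f_P\|_{m+1}\leq C|P|$. We
check the hypotheses of Proposition \ref{Volume} for
$\|P\|_\ast:=\varepsilon\|f_P\|_\ast$, where $\varepsilon>0$ is small enough.
\be
\item Since $\phi_j$ is $T$-invariant, $\phi_j(f_P)=P_j(0)$. Now use
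$\phi_j\in\Pi_m$ and \eqref{StarNorm}.
\item If $f_P(t_i)=0$ for all $i$, then $\|uP\|_\ast=\rho\|P\|_\ast$. So we may
take $\nu=r\sigma$.
\item Let $l:=\lfloor k/q^{n+c_0}\rfloor$, so that $|\pi|^{l+1}\leq\rho^k$. If
$R_lf_P=0$ then $\|f_P\|_\ast\leq C\rho^k|P|$, by Lemma \ref{Trunc} and
\eqref{StarNorm}. This condition has codimension at most $r(1+l(q+1)q^{m+1})$. So
we may take $\mu=r(1+q+q^2)$.
\ee
Thus $d\leq2\kappa(\nu+2\kappa\mu)$, and this bound does not depend on $m$ or on
the $\phi_j$.
\end{proof}

\section{Coadmissibility and applications}

\subsection{A criterion for coadmissibility}
For large $n$, the lattice $\frl_n:=\frh\cap p^nM_2(\cO_F)$ exponentiates to an
open subgroup of $H$, which is the group of $F$-points of an affinoid group
$\bH_n$. Let $\Pi_{m,n}$ be the Banach space of those $\phi\in\Pi_m$ whose orbit
map $o_\phi$ lies in $\cO(\bH_n)\widehat\otimes\Pi_m$, normed by $\|o_\phi\|_m$.
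The space of $\bH_n$-analytic vectors of $\Pi$ is $\varinjlim_m\Pi_{m,n}$. By
\cite[\S6.1]{Emerton}, $M$ is coadmissible if and only if, for all large $n$, this
space admits a closed equivariant embedding into a finite direct sum of copies of
$\cO(\bH_n)\widehat\otimes K$.

\begin{prop}\label{Criterion}
$M$ is a coadmissible $D(H,K)$-module if and only if, for every large $n$, the
$\bH_n$-analytic vectors of $\Pi$ are contained in a single $\Pi_m$.
\end{prop}
\begin{proof}
If $M$ is coadmissible then $\varinjlim_m\Pi_{m,n}$ is a Banach space. By the open
mapping theorem it equals one of the $\Pi_{m,n}$.

Conversely, suppose that $\Pi_{l,n}\subseteq\Pi_m$ for all $l\geq m$. This
inclusion is continuous by the closed graph theorem. Every vector of $\Pi_{l,n}$ is
$\bH_n$-analytic for the norm of $\Pi_{l,n}$, because this space is a closed
subrepresentation of the regular representation $\cO(\bH_n)\widehat\otimes\Pi_l$.
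It follows that $\Pi_{l,n}=\Pi_{m,n}$, with equivalent norms. In particular
$\|o_\phi\|_m\leq C\|o_\phi\|_{m+1}$ on $\Pi_{m,n}$.

Let $R_j'\colon\Pi_m\to\Pi_{m+1}$ be the transpose of the finite rank operator of
Lemma \ref{Trunc}. Then
\[\|o_\phi\|_m\leq C\max\bigl(\|R_j'\circ o_\phi\|_{m+1},\
|\pi|^{j+1}\|o_\phi\|_m\bigr).\]
When $C|\pi|^{j+1}<1$, the map $\phi\mapsto R_j'\circ o_\phi$ is therefore a closed
equivariant embedding of $\Pi_{m,n}$ into
$\cO(\bH_n)\widehat\otimes\operatorname{im}R_j'$.
\end{proof}

\subsection{Analytic vectors near the boundary}
\textbf{In this section we assume that $H^1_{\rm dR}(\Omega,\sV)$ is Hausdorff},
and we keep the notation of \S\ref{Elliptic}. The operator $\nabla_Y$ on $M$ is
$\partial$ followed by multiplication by a non-zero polynomial, so it has closed
image. On dual spaces $Y$ acts by $\phi\mapsto-\phi\circ\nabla_Y$.

Let $U\subset\Omega$ be the $T$-stable affinoid obtained from $\bP^1$ by removing
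the open discs $\{y\in B_i:|\tau(y)-a|<1\}$ for all $i$ and all $a\in\cO_F$. Put
$\Pi_U:=\sV(U)'\subset\Pi$. We have $U\subseteq\Omega_m$ for $m\geq\max n_i$, and
we only consider such $m$. Fix a $\bZ_p$-basis $(a_j)$ of $\cO_F$, and let $\Sigma$
be the finite set of operators consisting of $Y$ and the $\gamma(a_j)-1$.

\begin{lem}\label{AlmostInv}
There is an $m$ such that every $\phi\in\Pi$ with $\Sigma\phi\subseteq\Pi_U$ lies
in $\Pi_m$.
\end{lem}
\begin{proof}
By the open mapping theorem there are $m$ and $C$ such that
\[\inf_{e\in\ker\nabla_Y}\|f+e\|_U\leq C\|\nabla_Yf\|_m\quad\text{for all }f\in M.\]
By Theorem \ref{Finite} we may also assume that $\Pi^T\subseteq\Pi_m$.

Suppose that $\Sigma\phi\subseteq\Pi_U$. As $Y\phi\in\Pi_U$, the restriction of
$\phi$ to $\nabla_YM$ is bounded for $\|\cdot\|_m$. Extend it to some
$\phi_1\in\Pi_m$ and put $\phi_2:=\phi-\phi_1$. Then $Y\phi_2=0$, so $\phi_2$ is
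fixed by an open subgroup of $T$. The $\gamma(a_j)$ generate a dense subgroup of
$T$, and they fix $\phi_2$ modulo $\Pi_m$. Hence every element of the finite orbit
$T\phi_2$ is congruent to $\phi_2$ modulo $\Pi_m$. Averaging over this orbit shows
that $\phi_2\in\Pi^T+\Pi_m=\Pi_m$.
\end{proof}

\begin{thm}\label{Support}
Let $m$ be as in Lemma \ref{AlmostInv}, and let $l\geq m$. If $\phi\in\Pi_l$ and
the map $a\mapsto\gamma(a)\phi$ is given by a series
$o(b)\in\Pi_l\langle b\rangle$, then $\phi\in\Pi_m$.
\end{thm}
\begin{proof}
Put $\Lambda_j:=\sV(B\cap\Omega_j)'$ and $\Lambda_U:=\sV(B\cap U)'$. These are
Banach $\cO(B)$-modules, on which $T$ acts semilinearly and $Y$ satisfies the
Leibniz rule. The restriction maps have dense images, so
$\Lambda_U\subseteq\Lambda_m\subseteq\Lambda_l$.

The restriction $M_j\to\sV(B\cap\Omega_j)$ is isometric for $j\geq m$, because $B$
contains all cells of level $j$. So its transpose $\iota\colon\Lambda_j\to\Pi_j$ is
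surjective. Tate's acyclicity theorem gives an exact sequence
\[0\to M_l\to\sV(U)\oplus\sV(B\cap\Omega_l)\to\sV(B\cap U)\to0,\]
which shows that $\iota^{-1}(\Pi_U)=\Lambda_U$ inside $\Lambda_l$. Consequently
$\iota^{-1}(\Pi_m)=\Lambda_m$. Let
\[\Theta:=\{\psi\in\Lambda_l:\Sigma\psi\subseteq\Lambda_U\},\]
a Banach space for the graph norm. Lemma \ref{AlmostInv} gives
$\Theta\subseteq\Lambda_m$. This inclusion and the inclusion
$\ker\iota\subseteq\Lambda_U$ are continuous by the closed graph theorem.

Lift $o(b)$ to $\psi(b)=\sum b^j\psi_j\in\Lambda_l\langle b\rangle$. Since
$\gamma(a)o(b)=o(b+a)$ and $Yo(b)=o'(b)$, we have
\[\gamma(a)\psi(b)\equiv\psi(b+a),\qquad Y\psi(b)\equiv\psi'(b)
\pmod{\Lambda_U\langle b\rangle}.\]
As $|\tau|\leq1$ on $B$, we can form
\[\Psi(b):=\sum_j(b-\tau)^j\psi_j\in\Lambda_l\langle b\rangle,\]
and the same substitution preserves $\Lambda_U\langle b\rangle$. The relations
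$\gamma(a)\tau=\tau+a$ and $Y\tau=1$ now give $\gamma(a)\Psi\equiv\Psi$ and
$Y\Psi\equiv0$ modulo $\Lambda_U\langle b\rangle$. Thus
$\Psi\in\Theta\langle b\rangle\subseteq\Lambda_m\langle b\rangle$. Substituting
$b=\tau$ gives $\psi_0=\Psi(\tau)\in\Lambda_m$, and so $\phi=\iota\psi_0\in\Pi_m$.
\end{proof}

\subsection{Proofs of Theorem \ref{ThmB} and Corollary \ref{CorC}}

\begin{proof}[Proof of Theorem \ref{ThmB}]
Suppose that (a) and (b) hold, and let $n$ be large. By Lemma \ref{Dichotomy} there
is an elliptic $Y\in\frl_n$. Theorem \ref{Support} then places all $\bH_n$-analytic
vectors in one $\Pi_m$. So $M$ is coadmissible by Proposition \ref{Criterion}.

Suppose next that (a) fails. By Lemma \ref{Dichotomy} we may conjugate by
$GL_2(\cO_F)$ and assume that $\frh$ is upper triangular. Let $n$ be large, and put
$g_j:=\diag(\pi^{-j},1)$. Then $g_j^{-1}\frl_ng_j\subseteq p^2M_2(\cO_F)$ for all
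$j\geq0$. By Lemma \ref{Uniform}, every continuous functional on
$\sV(g_j\Omega_0)$ gives an $\bH_{n+c}$-analytic vector of $\Pi$. Let $j>m$, let
$y$ be a point of $g_j\Omega_0$, and choose $f\in M$ with $f(y)\neq0$. The sections
$(\pi^jz)^kf$ tend to zero in $M_m$ as $k\to\infty$, while their values at $y$ do
not. So some $K$-coordinate of evaluation at $y$ lies outside $\Pi_m$. Since $m$ is
arbitrary, Proposition \ref{Criterion} shows that $M$ is not coadmissible.

Finally suppose that $M$ is coadmissible, so that (a) holds. Then
$\Hom_F(\frh,M)$ is coadmissible as well, by \cite[Proposition 6.1.5]{Emerton}. The
map
\[M\to\Hom_F(\frh,M),\qquad f\mapsto(Y\mapsto\nabla_Yf)\]
is continuous and $H$-equivariant. It is thus a morphism of coadmissible modules,
and so it has closed image \cite[\S3]{ST3}. It is the composite of $\nabla$ with
the contraction map $(\sV\otimes\omega)(\Omega)\to\Hom_F(\frh,M)$. The contraction
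map is continuous, and it is injective by (a). Hence $\nabla M$ is the preimage of
a closed subspace, which proves (b).
\end{proof}

\begin{proof}[Proof of Corollary \ref{CorC}]
(a) Let $f\colon X\to\Omega$ be a finite \'etale covering that trivialises $\sV$.
The trace exhibits $\sV$ as a direct summand of the connection
$f_\ast f^\ast\sV\cong(f_\ast\cO_X)^r$. The de Rham differentials of a smooth Stein
space such as $X$ have closed images \cite[Corollary 3.2]{GK}. So
$H^1_{\rm dR}(\Omega,\sV)$ is Hausdorff, and Theorem \ref{ThmB} applies.

(b) A subconnection of $\sV$ becomes a direct summand on $X$. Taking the trace of a
horizontal retraction shows that it is a direct summand on $\Omega$. Hence $\Sol$
is exact on subquotients of $\sV$, and both sides of the formula are additive. We
may therefore assume that $\ell_H(\sV)=1$.

The coadmissible submodules of $M$ are its closed $H$-stable subspaces
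\cite[\S3]{ST3}. They are $\frg$-stable because
$\frh\supseteq\mathfrak{sl}_2(F)$. By Theorem \ref{ThmA}, the non-zero ones are in
order-reversing bijection with the $H$-stable subsheaves of $\Sol(\sV)$. Such a
subsheaf is determined by an $H_x$-stable subspace of $\Sol(\sV)_x$ for one point
$x$ of each orbit. Every choice of such subspaces occurs. Indeed, a horizontal map
$s$ on $D\cap\Omega$ is killed by $\frh$, so it is fixed by an open subgroup $H'$
of $H$. Its germ at $hx$ is then $h\cdot s_x$ for all $h\in H'$, and $H'x$ is a
neighbourhood of $x$. The formula follows.

(c) We may assume that $x=0$. Choose a disc $D$ around $0$ on which all of
$\Sol(\sV)_0$ is defined, and let $g:=\diag(\pi^{-1},\pi)$. The restriction map
\[\Hom_\nabla(\sV|_{g^nD\cap\Omega},\cO)\to\Hom_\nabla(\sV|_{D\cap\Omega},\cO)\]
is injective, and by equivariance both spaces have the same finite dimension. So it
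is bijective. The sets $g^nD\cap\Omega$ exhaust $\Omega$.
\end{proof}

\subsection{A family of line bundles}\label{Examples}
Let $H:=1+\pi M_2(\cO_F)$. Put $\epsilon(x):=1$ for $x\in\cO_F$ and
$\epsilon(x):=-q$ for the other points of $Z$. Choose one point $x\in Z$ in each
hole of $\Omega_m$, and let $v_m$ be a rational function with divisor
$\sum\epsilon(x)[x]$.

Call $v\in\cO(\Omega_m)$ a \emph{small unit} if $\|v-1\|_m<1$; such a unit can be
raised to any power in $\bZ_p$. A rational function whose divisor is supported in
$Z$ and has degree zero in each hole is a scalar multiple of a small unit. So we
can scale the $v_m$ in such a way that $\|v_0\|_0=1$ and $v_{m+1}/v_m^q$ is a small
unit on $\Omega_m$. For $h\in H$ the function $hv_m/v_m$ is a small unit on
$\Omega_m$ too, because $h$ preserves $\epsilon$ and acts trivially on the
reduction of $\Omega_0$.

Let $\lambda=\lambda_0\in\bZ_p$, and write $\lambda_m=d_m+q\lambda_{m+1}$ with
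integers $0\leq d_m<q$. On $\Omega_m$ consider the line bundle $\cO e_m$ with
\[\nabla e_m=\lambda_m\dlog(v_m)\,e_m,\qquad he_m=(hv_m/v_m)^{\lambda_m}e_m.\]
The relations $e_{m+1}=(v_{m+1}/v_m^q)^{\lambda_{m+1}}v_m^{-d_m}e_m$ respect both
structures. They glue these bundles to an $H$-equivariant connection $\sL_\lambda$
on $\Omega$.

\begin{prop}\label{Liouville}
Let $\lambda\in\bZ_p\setminus\bZ$.
\be
\item $\sL_\lambda(\Omega)$ is topologically irreducible over $\frg$, and hence
over $D(H,K)$.
\item If $\lambda\in\bQ$, then $\sL_\lambda(\Omega)$ is coadmissible.
\item If $|\lambda-k_j|^{1/k_j}\to0$ for some sequence of positive integers
$k_j\to\infty$, then $\sL_\lambda(\Omega)$ is not coadmissible.
\ee
\end{prop}
\begin{proof}
(a) A non-zero horizontal map $\sL_\lambda\to\cO$ on a cell of level $m$ would send
$e_m$ to a unit with logarithmic derivative $\lambda_m\dlog v_m$. The residues of
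the logarithmic derivative of a unit are integers, but
$\epsilon(x)\lambda_m\notin\bZ$. So $\Sol(\sL_\lambda)=0$, and Theorem \ref{ThmA}
applies.

(b) Choose $n\geq1$ with $n\lambda\in\bZ$. Then all the $n\lambda_m$ are integers,
and $e_m^{\otimes n}\mapsto v_m^{n\lambda_m}$ trivialises the connection
$\sL_\lambda^{\otimes n}$. So $\sL_\lambda$ has finite monodromy, and
Corollary \ref{CorC}(a) applies.

(c) By the proof of (a), $\partial$ is injective on $M=\sL_\lambda(\Omega)$.
Suppose that its image is closed. Then there are $m$ and $C$ with
$\|f\|_0\leq C\|\partial f\|_m$ for all $f\in M$, and by density for all
$f\in M_m$. For large $j$, the number $k_j':=\lambda_m-(\lambda-k_j)/q^m$ is an
integer between $0$ and $k_j$. The sections $f_j:=v_m^{-k_j'}e_m\in M_m$ satisfy
$\|f_j\|_0=\|e_m\|_0$, and their norms in $M_m$ grow at most exponentially in
$k_j$. Therefore
\[\partial f_j=\frac{\lambda-k_j}{q^m}\cdot\frac{\partial v_m}{v_m}\,f_j
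\longrightarrow0\quad\text{in }M_m,\]
which is a contradiction. So $H^1_{\rm dR}(\Omega,\sL_\lambda)$ is not Hausdorff,
and Theorem \ref{ThmB} applies.
\end{proof}

The hypothesis of part (c) holds for $\lambda=\sum_ip^{m_i}$, where $m_1=1$ and
$m_{i+1}=p^{2m_i}$. Part (b) gives irreducible admissible representations from line
bundles with connection of every order greater than $1$ and prime to $p$, whereas
the connections for which coadmissibility is proved in \cite{AW} have order
dividing $q+1$.

\end{document}
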